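\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{sectsty}
\allsectionsfont{\normalsize\scshape\centering}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gm}{\gamma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\osc}{osc}

\title{\bf\Large Coupling of diffusion processes via a maximum principle
under a backward Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

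\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kuwada's coupling time estimate for diffusion
processes on a manifold with time-dependent complete metrics. A two-point
maximum principle, which compares a Dirichlet solution of the backward
equation with the minimal solution, yields both non-explosion and a sharp
total variation bound. A maximal coupling turns this bound into the theorem.
The proof needs no approximating processes, no Laplacian comparison and no
information on the cutlocus.
\end{abstract}

\section{Introduction}

A lower bound of the Ricci curvature allows two Brownian particles to be
coupled so that they meet quickly. This goes back to Kendall \cite{Kend} and
Cranston \cite{Crans}, and it is a standard source of gradient estimates
(see \cite{Wang}). Kuwada \cite{K,K-AOP} extended it to metrics which evolve
in time, such as a backward Ricci flow.

The purpose of this paper is to simplify the proof of his result. Let
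$(g(t))_{t\in[T_1,T_2]}$ be a smooth family of complete metrics on a manifold
$M$. The diffusion process generated by $\Delta_{g(t)}/2$ is called the
$g(t)$-Brownian motion. A coupling of two processes is a process on
$M\times M$ whose components have their laws. In the simplest case the result
reads as follows.

\begin{thm}[{\cite[Theorem~1.1]{K}}]\label{th:main}
Assume $\partial_t g(t)\le\Ric_{g(t)}$. Any two $g(t)$-Brownian motions,
started from $x_1$ and $x_2$ at time $T_1$, have a coupling whose first
meeting time $\tau^*$ satisfies
\[
\P[\tau^*>t]\le
\P\Big[\inf_{T_1\le s\le t}B(s)>-\frac{d_{g(T_1)}(x_1,x_2)}{2}\Big],
\qquad t\in[T_1,T_2].
\]
Here $B$ is a standard real Brownian motion with $B(T_1)=0$.
\end{thm}

We prove the full statement, which allows a drift and an arbitrary curvature
constant, as Theorem~\ref{th:main0}.

The existing proofs construct a coupling by reflection along minimal
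geodesics, and hence must carry the particles across a moving cutlocus. In
\cite{K,K-AOP} this is done with geodesic random walks, which requires a
uniform exit time estimate and an invariance principle. Cheng \cite{Cheng}
has a more direct construction which follows \cite{Wang}. She regularizes a
singular stochastic differential equation near the space-time cutlocus and
passes to a limit. Non-explosion is a separate input there, provided by the
radial comparison of \cite{KP}. Estimates of the semigroup are then deduced
from the coupling.

We proceed in the opposite order. We first bound the total variation between
transition probabilities by a maximum principle. Reflection then occurs only
at one maximum point, as a variation of one geodesic. The length of a curve
depends smoothly on the curve, so the cutlocus is irrelevant. The remaining
difficulty is that $M$ may be noncompact, with no bound on $\Ric_{g(t)}$,
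$\partial_tg(t)$ or the drift separately. We meet it by treating the two
points differently: we use a Dirichlet solution at the first point and the
minimal solution at the second. The first point is then confined to a compact
set, and a small multiple of the distance confines the second. No cutoff
function with a controlled Laplacian is needed. Moreover, the resulting
estimate is proved without knowing non-explosion, and applied to a constant
function it gives non-explosion.

Several ingredients are borrowed. The computation at the maximum point is that
of Andrews and Clutterbuck \cite{AC} on compact manifolds. For supersolutions
of the Ricci flow on closed manifolds, see \cite[Theorem~4]{And} and
\cite[Theorem~3.2]{LW}, and for the relation between such arguments and
couplings on $\R^m$, see \cite{PP}. Deducing non-explosion from a gradient
bound is an idea of Bakry \cite{Bak}. The total variation bound itself is
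known. Kuwada and Sturm \cite{KS} derive it from the coupling by reflection,
with the comparison function used below. On closed manifolds it also follows
from the Gaussian gradient estimate of Bakry and Ledoux \cite{BL} and its
version for super Ricci flows \cite{Bam}. Maximal couplings are due to
Griffeath \cite{Grif} and Goldstein \cite{Gold}, and to Sverchkov and Smirnov
\cite{SS} in continuous time; we include a proof of what we need. Our
contribution is the asymmetric comparison just described and the short route
to the theorem which results from it.

The paper is organized as follows. Section~\ref{sec:pre} contains an
elementary lemma on the distance. In Section~\ref{sec:mp} we prove
non-explosion and the total variation bound. In Section~\ref{sec:coupling} we
state the main theorem in full and construct the coupling.

\section{Properties of the time-dependent distance}\label{sec:pre}

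Throughout, $M$ is a connected $m$-dimensional manifold without boundary,
$-\infty<T_1<T_2<\infty$, and $g(t)$, $t\in[T_1,T_2]$, are complete metrics
depending smoothly on $t$. We write $d_t$ for the $g(t)$-distance and
$\Len_t(c)$ for the $g(t)$-length of a curve $c$. For finite measures
$\mu,\nu$ of equal mass, set $\|\mu-\nu\|:=\sup_A|\mu(A)-\nu(A)|$. This is the
mass of $\mu-\mu\wedge\nu$. For a bounded function $f$, set
$\osc f:=\sup f-\inf f$.

\begin{lem}[{cf.\ \cite[Section~2]{K}}]\label{lem:dist}
The function $(t,x,y)\mapsto d_t(x,y)$ is continuous. For compact
$K\subset M$ and $R>0$, the set $\{(t,x,y)\mid x\in K,\ d_t(x,y)\le R\}$ is
compact.
\end{lem}

\begin{proof}
Fix $s\in[T_1,T_2]$ and $\lambda\in(1,2)$. By completeness,
$N:=\{z\mid d_s(K,z)\le2R\}$ is compact. Hence
$\lambda^{-2}g(s)\le g(t)\le\lambda^2g(s)$ on $N$ for all $t$ near $s$. For
such $t$, a curve which starts in $K$ and leaves $N$ has length greater than
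$R$ in both metrics. Minimal geodesics of either metric which start in $K$ and
have length at most $R$ therefore stay in $N$, and so
\[
\lambda^{-1}(d_s\wedge R)\le d_t\wedge R\le\lambda\,(d_s\wedge R)
\quad\text{on }K\times M.
\]
Since $\lambda$, $K$ and $R$ are arbitrary, continuity follows. The set in the
statement is thus closed, and its part with $t$ near $s$ lies in
$[T_1,T_2]\times K\times N$. Finitely many such time intervals cover
$[T_1,T_2]$.
\end{proof}

\section{Total variation via a maximum principle}\label{sec:mp}

Let $Z(t)$ be smooth vector fields which, together with their space
derivatives, depend continuously on $t$. Denote by $(\nabla Z(t))^\flat$ the
symmetric tensor with
$(\nabla Z(t))^\flat(V,V)=\langle\nabla_VZ(t),V\rangle$, where the connection
and the inner product are those of $g(t)$. Let $X$ be the diffusion process
generated by $\sL_t:=\Delta_{g(t)}/2+Z(t)$, a Markov process defined up to its
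explosion time $\zeta$ (see \cite{Coul,SV}). We write $\P_{t,x}$ for its law
when $X(t)=x$, and set
\[
P_{t,T}f(x)=\int_Mf\,dp_{t,T}^x:=\E_{t,x}[f(X(T));\,T<\zeta].
\]

\begin{assumption}\label{ass}
There is $k\in\R$ such that, for every $t\in[T_1,T_2]$,
\[
2(\nabla Z(t))^\flat+\partial_tg(t)\le\Ric_{g(t)}-k\,g(t).
\]
\end{assumption}

Define
\[
\chi(a):=\frac1{\sqrt{2\pi}}\int_{-a}^a\e^{-z^2/2}\,dz,
\qquad
\beta(t):=\int_0^t\e^{ks}\,ds .
\]
In this section we fix $T\in(T_1,T_2]$ and put, for $r\ge0$,
\[
\psi(t,r):=\chi\Big(\frac{r}{2\sqrt{\beta(T-t)}}\Big)\quad(t<T),
\qquad
\psi(T,r):=1_{\{r>0\}}.
\]
This function is lower semicontinuous on $[T_1,T]\times[0,\infty)$. Since
$\chi''(a)=-a\chi'(a)$ and $\beta'=1+k\beta$, it satisfies
\begin{equation}\label{eq:psi}
\partial_t\psi+2\partial_r^2\psi-\frac k2\,r\,\partial_r\psi=0
\qquad(t<T).
\end{equation}
The aim of this section is the next theorem.

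\begin{thm}\label{th:TV}
Under Assumption~\ref{ass}, $X$ does not explode, and
$\|p_{t,T}^x-p_{t,T}^y\|\le\psi(t,d_t(x,y))$ for $t\in[T_1,T)$ and $x,y\in M$.
\end{thm}

Both assertions come from one estimate.

\begin{prop}\label{prop:mp}
Under Assumption~\ref{ass}, every smooth $f:M\to[0,1]$ satisfies
\[
P_{t,T}f(x)-P_{t,T}f(y)\le(\osc f)\,\psi(t,d_t(x,y)),
\qquad t\in[T_1,T),\ x,y\in M.
\]
\end{prop}

We use two standard facts on linear parabolic equations. They are local and
involve no curvature condition. Let $D\subset M$ be a relatively compact open
set with smooth, possibly empty, boundary. By a \emph{solution on $D$} we mean
$u\in C^{1,2}([T_1,T)\times D)$ with $(\partial_t+\sL_t)u=0$.
\begin{itemize}
\item[(a)] For $\varphi\in C_0^\infty(D)$ there is a solution $u$ on $D$ which
is continuous on $[T_1,T]\times\bar D$, equals $\varphi$ at $t=T$, and
vanishes on $[T_1,T]\times\partial D$.
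\item[(b)] A bounded increasing limit of solutions on $D$ is a solution on $D$.
\end{itemize}
See \cite[Chapter~3]{Fr} and \cite[Chapter~IV]{LSU}. (Continuity of $Z$ in $t$
is enough here. The $L^p$-theory in \cite[Chapter~IV]{LSU} gives (a) and (b)
for strong solutions, whose gradients are locally H\"older continuous. Then
$Z(t)u$ is continuous and locally H\"older in space, uniformly in time, so
$u\in C^{1,2}$ by \cite[Chapter~1]{Fr}.)

Given $f$ as in Proposition~\ref{prop:mp}, choose such sets $D_n\uparrow M$
and $\eta_n\in C_0^\infty(D_n)$ with $0\le\eta_n\uparrow1$. Let $u_n$ be given
by (a) for $D_n$ and $\eta_nf$, and extend it by zero. By the It\^o formula,
\[
u_n(t,x)=\E_{t,x}\big[(\eta_nf)(X(T));\
X\text{ stays in }D_n\text{ during }[t,T]\big].
\]
Hence
\begin{equation}\label{eq:mono}
0\le u_n(t,x)\uparrow v(t,x):=P_{t,T}f(x)\le1 .
\end{equation}
It follows that $v$ is lower semicontinuous on $[T_1,T]\times M$. By (b), it
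is $C^{1,2}$ and solves $(\partial_t+\sL_t)v=0$ on $[T_1,T)\times M$.

\begin{proof}[Proof of Theorem~\ref{th:TV}]
Take $f\equiv1$ in Proposition~\ref{prop:mp}. Since $\osc f=0$, the function
$v(t,x)=\P_{t,x}[T<\zeta]$ does not depend on $x$. The equation then reads
$\partial_tv=0$, so $v$ is a constant on $[T_1,T)\times M$. This constant is
$1$, because $v\le1$, $v(T,\cdot)=1$ and $v$ is lower semicontinuous. Thus $X$
does not explode. The second assertion follows by taking the supremum over $f$
in Proposition~\ref{prop:mp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mp}]
Fix $n$ and $\ep>0$, and write $u=u_n$, $D=D_n$. Set
\[
\Psi(t,r):=(\osc f)\,\psi(t,r)+\ep\,(\e^{kt/2}r+T-t).
\]
Then $\Psi\ge0$, and for $t<T$ we obtain from \eqref{eq:psi}
\begin{equation}\label{eq:Psi}
\partial_r\Psi>0,\qquad
\partial_t\Psi+2\partial_r^2\Psi-\frac k2\,r\,\partial_r\Psi=-\ep .
\end{equation}
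We claim that
\[
W(t,x,y):=u(t,x)-v(t,y)-\Psi(t,d_t(x,y))\le0
\quad\text{on }[T_1,T]\times\bar D\times M .
\]
The proposition follows from this by letting $\ep\downarrow0$ and
$n\to\infty$.

Suppose that the claim fails. The function $W$ is upper semicontinuous and
$W\le1-\ep\,\e^{kt/2}d_t(x,y)$. By Lemma~\ref{lem:dist}, it attains a positive
maximum at some $(t_0,x,y)$. We have
\begin{itemize}
\item $t_0<T$, because $u(T,x)-v(T,y)\le f(x)-f(y)\le(\osc f)1_{\{x\ne y\}}$;
\item $x\in D$, because $u=0$ on $\partial D$ and $v\ge0$;
\item $x\ne y$, because $u\le v$ by \eqref{eq:mono}.
\end{itemize}

From now on, geometric objects refer to $g(t_0)$. Let $\gm:[0,\ell]\to M$ be
any unit-speed minimal geodesic from $x$ to $y$; it may leave $D$. Let
$e_1=\dot\gm,e_2,\dots,e_m$ be a parallel orthonormal frame along $\gm$. For a
curve $c$ from $x'\in D$ to $y'\in M$ and $t\in[t_0,T)$, put
\[
F(t,c):=u(t,x')-v(t,y')-\Psi(t,\Len_t(c)).
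\]
Since $\Psi$ increases in $r$,
\[
F(t,c)\le W(t,x',y')\le W(t_0,x,y)=F(t_0,\gm).
\]
So $F$ is maximal at $(t_0,\gm)$. We test this with three kinds of variations
$c_h$ of $\gm$. Below, derivatives of $u$, $v$ and $\Psi$ are evaluated at
$(t_0,x)$, $(t_0,y)$ and $(t_0,\ell)$ respectively.

\emph{Drift.} Let $c_h(s):=\exp_{\gm(s)}(hZ(t_0))$. The right derivative of
$F(t_0+h,c_h)$ at $h=0$ is nonpositive. By the first variation formula, this
means
\begin{equation}\label{eq:drift}
(\partial_t+Z)u-(\partial_t+Z)v\le\partial_t\Psi+\frac{\partial_r\Psi}{2}
\int_0^\ell\big(\partial_tg+2(\nabla Z)^\flat\big)(\dot\gm,\dot\gm)\,ds .
\end{equation}

\emph{Reflection.} Extend $\gm$ as a geodesic and let
$c_h:=\gm|_{[h,\ell-h]}$, which has length $\ell-2h$. The second derivative of
$F(t_0,c_h)$ at $h=0$ is nonpositive, that is,
\begin{equation}\label{eq:refl}
\Hess u(e_1,e_1)-\Hess v(e_1,e_1)\le4\,\partial_r^2\Psi .
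\end{equation}

\emph{Parallel transport.} For $i\ge2$, let $c_h(s):=\exp_{\gm(s)}(he_i(s))$.
The variation field is parallel and normal to $\gm$, and the curves
$h\mapsto c_h(s)$ are geodesics. Hence, at $h=0$, the length has first
derivative $0$ and second derivative
$-\int_0^\ell\langle\mathcal R(e_i,\dot\gm)\dot\gm,e_i\rangle\,ds$, where
$\mathcal R$ is the curvature tensor. The second derivative of $F(t_0,c_h)$
therefore gives
\begin{equation}\label{eq:para}
\Hess u(e_i,e_i)-\Hess v(e_i,e_i)\le
-\partial_r\Psi\int_0^\ell
\langle\mathcal R(e_i,\dot\gm)\dot\gm,e_i\rangle\,ds .
\end{equation}

Add to \eqref{eq:drift} one half of \eqref{eq:refl} and one half of
\eqref{eq:para} for each $i=2,\dots,m$. The left-hand side becomes
$(\partial_t+\sL_t)u-(\partial_t+\sL_t)v=0$. By Assumption~\ref{ass} and
\eqref{eq:Psi},
\begin{align*}
0&\le\partial_t\Psi+2\partial_r^2\Psi+\frac{\partial_r\Psi}{2}
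\int_0^\ell\big(\partial_tg+2(\nabla Z)^\flat-\Ric\big)(\dot\gm,\dot\gm)\,ds\\
&\le\partial_t\Psi+2\partial_r^2\Psi-\frac k2\,\ell\,\partial_r\Psi=-\ep .
\end{align*}
This contradiction proves the claim.
\end{proof}

\section{Maximal coupling}\label{sec:coupling}

For $a\ge0$, let $U_{a,k}$ be the Ornstein--Uhlenbeck process with
$dU_{a,k}=-\frac k2U_{a,k}\,dt+2\,dB$ and $U_{a,k}(T_1)=a$. We can now state
the main theorem, which contains \cite[Theorem~4.1]{K}.
Theorem~\ref{th:main} is the case $Z=0$, $k=0$.

\begin{thm}\label{th:main0}
Suppose Assumption~\ref{ass}. Let $x_1,x_2\in M$ and $a:=d_{T_1}(x_1,x_2)$.
There is a coupling $(X_1,X_2)$ of the $\sL_t$-diffusion processes started
from $x_1$ and $x_2$ at time $T_1$ such that, for all $T\in(T_1,T_2]$,
\begin{align*}
\P\Big[\inf_{T_1\le t\le T}d_t(X_1(t),X_2(t))>0\Big]
&\le\P\big[X_1(t)\ne X_2(t)\text{ for some }t\in[T,T_2]\big]\\
&\le\chi\Big(\frac{a}{2\sqrt{\beta(T-T_1)}}\Big)
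=\P\Big[\inf_{T_1\le t\le T}U_{a,k}(t)>0\Big].
\end{align*}
\end{thm}

At $T=T_1$, the first and the last probabilities both equal $1_{\{a>0\}}$.

\begin{remark}
\begin{enumerate}
\item The hypothesis is printed in \cite[(4.1)]{K} with $+k\,g(t)$ in place of
$-k\,g(t)$. This is a misprint: the proof of \cite[Lemma~4.5]{K} uses
Assumption~\ref{ass}. For $k\le0$ the printed condition implies ours, and for
$k>0$ it is not sufficient. Indeed, Brownian motion on $\R$ satisfies it for
every $k>0$, and the bound tends to $0$ as $k\to\infty$. But if $a$ is so large
that a particle moves a distance $a/2$ by time $T$ with probability at most
$1/4$, then every coupling has $\P[\tau^*>T]\ge1/2$.
\item Like \cite[Theorem~4.1]{K}, our theorem asserts the existence of a
coupling with the stated bound. The coupling we construct is in general not
the coupling by reflection, and we do not claim that it is Markovian or
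co-adapted. Co-adaptedness is established in \cite{K-AOP} and used there to
keep the particles together after they meet. Here the bound already applies to
the time after which they stay together.
\end{enumerate}
\end{remark}

The gradient estimate \cite[Corollary~4.3]{K} no longer requires a coupling.

\begin{cor}
Under Assumption~\ref{ass}, for bounded measurable $f$ and $T\in(T_1,T_2]$,
\[
|P_{T_1,T}f(x)-P_{T_1,T}f(y)|\le
\frac{\osc f}{\sqrt{2\pi\beta(T-T_1)}}\,d_{T_1}(x,y).
\]
\end{cor}

\begin{proof}
Combine Theorem~\ref{th:TV} with $\chi(a)\le2a/\sqrt{2\pi}$.
\end{proof}

It remains to pass from Theorem~\ref{th:TV} to a single coupling which works
for all $T$. Let $\sC:=C([T_1,T_2]\to M)$, a Polish space. For $w\in\sC$, let
$\theta_tw$ be the restriction of $w$ to $[t,T_2]$. We write $\theta_t\mu$ for
the image of a measure $\mu$ under $\theta_t$.

\begin{lem}[{cf.\ \cite{Gold,SS}}]\label{lem:max}
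Any two finite measures $\mu,\nu$ on $\sC$ of equal mass have a coupling $\pi$
such that, for all $t\in[T_1,T_2]$,
\begin{equation}\label{eq:max}
\pi\big[\{(w,w')\mid\theta_tw\ne\theta_tw'\}\big]
\le\|\theta_t\mu-\theta_t\nu\| .
\end{equation}
\end{lem}

\begin{proof}
The couplings of $\mu$ and $\nu$ form a nonempty, weakly compact set by
Prokhorov's theorem. For each $t$, condition \eqref{eq:max} defines a closed
subset of it, because $\{\theta_tw\ne\theta_tw'\}$ is open. It is therefore
enough to achieve \eqref{eq:max} at finitely many times $t_1<\dots<t_n$. We do
so by induction on $n$, the case $n=0$ being trivial.

Let $\mu_z$ and $\nu_z$ be regular conditional distributions of $\mu$ and
$\nu$ given $\theta_{t_1}w=z$. Set
\[
\lambda:=\theta_{t_1}\mu\wedge\theta_{t_1}\nu,\qquad
\pi_0:=\int\mu_z\otimes\nu_z\,\lambda(dz).
\]
Then $\pi_0$ is concentrated on $\{\theta_{t_1}w=\theta_{t_1}w'\}$. Its
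marginals are dominated by $\mu$ and $\nu$, and both have image $\lambda$
under $\theta_{t_1}$. Subtract them from $\mu$ and $\nu$, and call the
remainders $\mu'$ and $\nu'$. Both have mass
$\|\theta_{t_1}\mu-\theta_{t_1}\nu\|$, and
$\theta_t\mu'-\theta_t\nu'=\theta_t\mu-\theta_t\nu$ for $t\ge t_1$. Let $\pi'$
be a coupling of $\mu'$ and $\nu'$ given by the induction hypothesis for
$t_2,\dots,t_n$. Then $\pi_0+\pi'$ couples $\mu$ and $\nu$. It satisfies
\eqref{eq:max} at $t_2,\dots,t_n$ by the choice of $\pi'$, and at $t_1$
because $\pi'$ has mass $\|\theta_{t_1}\mu-\theta_{t_1}\nu\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main0}]
By Theorem~\ref{th:TV}, $\mu_i:=\P_{T_1,x_i}$ ($i=1,2$) are probability
measures on $\sC$. Let $(X_1,X_2)$ have the law $\pi$ given by
Lemma~\ref{lem:max} for $\mu_1$ and $\mu_2$. The Markov property gives
$\theta_T\mu_i=\int\P_{T,z}\,p_{T_1,T}^{x_i}(dz)$. Hence, by
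Theorem~\ref{th:TV},
\[
\P[\theta_TX_1\ne\theta_TX_2]\le\|\theta_T\mu_1-\theta_T\mu_2\|
\le\|p_{T_1,T}^{x_1}-p_{T_1,T}^{x_2}\|
\le\chi\Big(\frac{a}{2\sqrt{\beta(T-T_1)}}\Big).
\]
This is the second inequality of the theorem. The first holds because
particles which have not met by time $T$ differ at time $T$. Finally,
\[
\e^{k(t-T_1)/2}U_{a,k}(t)=a+2\int_{T_1}^t\e^{k(s-T_1)/2}\,dB(s),
\]
and the integral is a standard Brownian motion evaluated at time
$\beta(t-T_1)$. The reflection principle yields the last equality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And}
B.~Andrews, \emph{Moduli of continuity, isoperimetric profiles, and
multi-point estimates in geometric heat equations}, Surv. Differ. Geom.
\textbf{19} (2014), 1--47.

\bibitem{AC}
B.~Andrews and J.~Clutterbuck, \emph{Sharp modulus of continuity for parabolic
equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE
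\textbf{6} (2013), 1013--1024.

\bibitem{Bak}
D.~Bakry, \emph{Un crit\`ere de non-explosion pour certaines diffusions sur
une vari\'et\'e riemannienne compl\`ete}, C. R. Acad. Sci. Paris S\'er. I
Math. \textbf{303} (1986), 23--26.

\bibitem{BL}
D.~Bakry and M.~Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an
infinite dimensional diffusion generator}, Invent. Math. \textbf{123} (1996),
259--281.

\bibitem{Bam}
R.H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background},
arXiv:2008.07093.

\bibitem{Cheng}
L.-J. Cheng, \emph{Diffusion semigroup on manifolds with time-dependent
metrics}, Forum Math. \textbf{29} (2017); arXiv:1211.3621.

\bibitem{Coul}
K.A. Coulibaly-Pasquier, \emph{Brownian motion with respect to time-changing
Riemannian metrics, applications to Ricci flow}, Ann. Inst. Henri Poincar\'e
Probab. Stat. \textbf{47} (2011), 515--538.

\bibitem{Crans}
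M.~Cranston, \emph{Gradient estimates on manifolds using coupling}, J. Funct.
Anal. \textbf{99} (1991), 110--124.

\bibitem{Fr}
A.~Friedman, \emph{Partial differential equations of parabolic type},
Prentice-Hall, Englewood Cliffs, NJ, 1964.

\bibitem{Gold}
S.~Goldstein, \emph{Maximal coupling}, Z. Wahrsch. Verw. Gebiete \textbf{46}
(1979), 193--204.

\bibitem{Grif}
D.~Griffeath, \emph{A maximal coupling for Markov chains}, Z. Wahrsch. Verw.
Gebiete \textbf{31} (1975), 95--106.

\bibitem{Kend}
W.S. Kendall, \emph{Nonnegative Ricci curvature and the Brownian coupling
property}, Stochastics \textbf{19} (1986), 111--129.

\bibitem{K}
K.~Kuwada, \emph{Coupling by reflection of diffusion processes via discrete
approximation under a backward Ricci flow}, arXiv:1007.0275 (2010).

\bibitem{K-AOP}
K.~Kuwada, \emph{Convergence of time-inhomogeneous geodesic random walks and
its application to coupling methods}, Ann. Probab. \textbf{40} (2012),
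1945--1979.

\bibitem{KP}
K.~Kuwada and R.~Philipowski, \emph{Non-explosion of diffusion processes on
manifolds with time-dependent metric}, Math. Z. \textbf{268} (2011), 979--991.

\bibitem{KS}
K.~Kuwada and K.-T. Sturm, \emph{Monotonicity of time-dependent transportation
costs and coupling by reflection}, Potential Anal. \textbf{39} (2013),
231--263.

\bibitem{LSU}
O.A. Lady\v{z}enskaja, V.A. Solonnikov and N.N. Ural'ceva, \emph{Linear and
quasi-linear equations of parabolic type}, Transl. Math. Monogr. 23, Amer.
Math. Soc., Providence, RI, 1968.

\bibitem{LW}
X.~Li and K.~Wang, \emph{Moduli of continuity for viscosity solutions on
manifolds}, J. Geom. Anal. \textbf{27} (2017); arXiv:1511.02185.

\bibitem{PP}
A.~Porretta and E.~Priola, \emph{Global Lipschitz regularizing effects for
linear and nonlinear parabolic equations}, J. Math. Pures Appl. \textbf{100}
(2013), 633--686.

\bibitem{SV}
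D.W. Stroock and S.R.S. Varadhan, \emph{Multidimensional diffusion processes},
Springer, Berlin, 1979.

\bibitem{SS}
M.Yu. Sverchkov and S.N. Smirnov, \emph{Maximal coupling of $D$-valued
processes}, Soviet Math. Dokl. \textbf{41} (1990), 352--354.

\bibitem{Wang}
F.-Y. Wang, \emph{Functional inequalities, Markov semigroups and spectral
theory}, Science Press, Beijing, 2005.

\end{thebibliography}
\end{document}
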